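# The optimal bound on the forward transition in coupled stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study explosive synchronization in star networks of Kuramoto oscillators that interact through their hubs. The known upper bound on the forward transition point comes from a reduced model and grows linearly with the inter-star coupling $\varepsilon$. We replace it by an explicit constant $\lambda_*$ that depends only on the natural frequencies. When the intra-star coupling exceeds $\lambda_*$, every solution of the full equations phase-locks, for every hub graph, every $\varepsilon$ and all numbers of leaves. The constant is optimal: for each $\varepsilon>0$ and each coupling between the backward transition point and $\lambda_*$, some hub graph carries a stable unlocked periodic orbit. For the usual parameter values, $\lambda_*\approx2.169$, whereas the earlier bound is $1.96+2.18\varepsilon$. We also find the exact range of the stationary asynchronous branch and show that it is unstable for two coupled stars.

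## I. INTRODUCTION

Interacting oscillators can adjust their rhythms to a common frequency, as they do in power grids, neuronal populations and biological clocks [1,2]. The way this state is reached depends on the network. Gómez-Gardeñes *et al.* [3] found that a correlation between degree and frequency can make the transition abrupt and hysteretic. This is known as explosive synchronization.

The star is the simplest network that shows the effect. Zou *et al.* [4] related its hysteresis to the basin of the locked state. Vlasov *et al.* [5] used the Watanabe–Strogatz (WS) reduction [6] to solve a star with infinitely many leaves; see also Refs. [7,8]. With leaf frequency $\omega>0$, hub frequency $\beta\omega$, $\beta>1$, and $\Delta=\omega(\beta-1)$, their backward and forward transition points are

$$
a=\frac{\Delta}{\beta+1},\qquad \lambda_0=\frac{\Delta}{\sqrt{2\beta+1}} .
$$

Less is known about interacting stars. Sun *et al.* [9] described a two-step transition for two stars. Varshney, Manchanda and Jafri [10] treated two stars and rings of stars, coupled through the hubs with strength $\varepsilon$. They found that the backward point remains $a$, and they bounded the forward point by

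$$
\frac{\Delta+\beta\varepsilon}{\sqrt{2\beta+1}} . \tag{1}
$$

This bound is a necessary condition for stationary solutions of the WS equations. It does not exclude time-dependent unlocked states, and it allows the hysteresis width to grow without limit as $\varepsilon$ increases.

In this work we determine the best bound that holds for all hub graphs. It is

$$
\lambda_*=a\,x_*,\qquad \sqrt{x_*^2-1}+\arcsin\frac1{x_*}=\frac{\pi(\beta+2)}{4\sqrt{\beta+1}} . \tag{2}
$$

The left side increases from $\pi/2$ at $x_*=1$, so the root is unique and $\lambda_*>a$. We prove that every solution locks above $\lambda_*$, and that no smaller constant has this property, even if only attracting states are counted. The upper bound uses a Lyapunov function of the Bakaev–Guzh type, an idea from the theory of phase-locked loops [11,12]. Optimality follows from a construction of networks that realize the extremal motion. All numbers quoted below are evaluations of explicit formulas.

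Section II treats two stars and derives the basic inequality. Section III extends the bound to arbitrary hub graphs and proves that it is optimal. Section IV discusses the results.

## II. TWO COUPLED STAR NETWORKS

### A. Model

Star $k=1,2$ has a hub with phase $\phi_h^k$ and $N_k\ge1$ leaves with phases $\phi_j^k$. We write $\langle\cdot\rangle_k$ for the average over its leaves. The model of Ref. [10] is

$$
\dot\phi_j^k=\omega+\lambda\sin(\phi_h^k-\phi_j^k),\qquad
\frac1\beta\dot\phi_h^k=\omega+\lambda\langle\sin(\phi_j^k-\phi_h^k)\rangle_k+u_k ,
$$

where $u_1=-u_2=\varepsilon\sin(\phi_h^2-\phi_h^1)$ and $\lambda,\varepsilon>0$. Introduce

$$
h_k=\phi_h^k-(\omega+a)t,\qquad \theta_j^k=\phi_h^k-\phi_j^k,\qquad f(\theta)=a-\lambda\sin\theta .
$$

The equations become

$$
\dot\theta_j^k=\dot h_k+f(\theta_j^k),\qquad
\frac1\beta\dot h_k=\langle f\rangle_k+u_k,\qquad u_k=-\frac{\partial U}{\partial h_k}, \tag{3}
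$$

with $U=-\varepsilon\cos(h_1-h_2)$. Since $\sum_ku_k=0$, the quantity $\sum_k[(1+1/\beta)h_k-\langle\theta\rangle_k]$ is conserved. Hence the states with constant phase differences are exactly the equilibria of Eq. (3).

We say that a solution *locks* if it converges to an equilibrium. We use two thresholds:

- The forward point $\lambda_c^f$ is the supremum of the couplings $\lambda$ at which a set of initial conditions of positive measure fails to lock.
- The threshold $\lambda_c^{\rm all}\ge\lambda_c^f$ is the supremum of the couplings at which some solution fails to lock.

### B. Analytical results

#### 1. Synchronous branch

On lifting the phases $\theta_j^k$ to the real line, Eq. (3) is the gradient flow of

$$
E=U-\sum_k\langle a\theta+\lambda\cos\theta\rangle_k \tag{4}
$$

in the constant metric $\sum_k[dh_k^2/\beta+\langle(dh_k-d\theta)^2\rangle_k]$. At an equilibrium $f(\theta_j^k)=0$, which requires $\lambda\ge a$. For $\lambda>a$, put $\theta_s=\arcsin(a/\lambda)$. The Hessian of $E$ consists of the Hessian of $U$ and the diagonal entries $\lambda\cos\theta_j^k/N_k$. The *synchronous state*, with equal hub phases and all $\theta_j^k=\theta_s$, is therefore exponentially stable modulo rotation. This recovers the backward point $\lambda_c^b=a$ of Refs. [5,10].

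#### 2. Asynchronous branch

We first examine the states from which Eq. (1) was derived. For infinitely many leaves with uniformly distributed WS constants, $z_k=\langle e^{i\theta}\rangle_k$ obeys [5,10]

$$
\dot z_k=i(\dot h_k+a)z_k+\frac\lambda2(1-z_k^2),\qquad \frac1\beta\dot h_k=a-\lambda\operatorname{Im}z_k+u_k . \tag{5}
$$

Consider a state with constant $|z_k|<1$, constant $\arg z_k$ and constant hub phase differences. Since $d|z_k|^2/dt=\lambda(1-|z_k|^2)\operatorname{Re}z_k$, we have $z_k=i\rho_k$ with $\rho_k$ real. The common value $\nu=\dot h_k+a$ satisfies

$$
\nu=\frac{\lambda(1+\rho_k^2)}{2\rho_k}=\Delta-\beta\lambda\rho_k+\beta u_k .
$$

The map $\rho\mapsto(1+\rho^2)/\rho$ is injective for $0<|\rho|<1$, so all $\rho_k$ have one value $\rho$. The $u_k$ are then equal, and they vanish because their sum is zero. Thus

$$
(2\beta+1)\lambda\rho^2-2\Delta\rho+\lambda=0 .
$$

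The real roots are positive, and the smaller one is below $1$. *The stationary asynchronous branch therefore exists exactly for $\lambda\le\lambda_0$, at every $\varepsilon$.* For these states the term $\beta\varepsilon$ in Eq. (1) can be dropped.

To test their stability, perturb $z_k$ by $x+iy$ and $h_k$ by $\zeta$ along an eigenvector of the Hessian of $U$ with eigenvalue $\gamma/\beta$. With $\kappa=\lambda(1-\rho^2)/(2\rho)>0$, Eq. (5) gives

$$
\dot x=-\kappa y-\rho\dot\zeta,\qquad \dot y=\kappa x,\qquad \dot\zeta=-\beta\lambda y-\gamma\zeta .
$$

The characteristic equation is

$$
\mu^3+\gamma\mu^2+(\kappa^2-\beta\lambda\kappa\rho)\mu+\gamma\kappa^2=0 .
$$

For $\gamma<0$ it has a positive root. For $\gamma>0$ it has no root on the imaginary axis, and its Routh–Hurwitz determinant is $-\gamma\beta\lambda\kappa\rho<0$, so some root has positive real part. For two stars the relative mode has $\gamma=\pm2\beta\varepsilon$. *The stationary branch is thus unstable for every $\varepsilon>0$*, and a bound on the forward point must control time-dependent states.

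Such states exist beyond $\lambda_0$. Let every $N_k$ be even, take equal hub phases, and place half of the leaves of each star at each of $\theta=\psi\pm\delta$. With $\cos\delta=\tanh y$, Eq. (3) reduces to

$$
\dot\psi=\Delta-(\beta+1)\lambda\sin\psi\tanh y,\qquad \dot y=\lambda\cos\psi .
$$

The derivative of $\lambda\sin\psi\cosh^{\beta+1}y$ is $\Delta\,\dot y\cosh^{\beta+1}y$. The solution through $\psi=y=0$ therefore satisfies

$$
\lambda\sin\psi=\Delta D(y),\qquad \dot\psi=\Delta D'(y),\qquad
D(y)=\frac{\int_0^y\cosh^{\beta+1}s\,ds}{\cosh^{\beta+1}y} .
$$

The function $D$ is odd, and $D'=1-(\beta+1)D\tanh y$. At any positive critical point $D''<0$, so there is at most one such point.

Suppose that $\lambda<\lambda_2:=\Delta\sup_{y>0}D(y)$, and let $y_0$ be the first positive root of $\Delta D=\lambda$. Then $D'>0$ on $[-y_0,y_0]$, and the inequality $|\Delta D(y)|\le\lambda$ confines $y$ to this interval. So $\dot\psi$ has a positive lower bound and the solution never locks. Hence

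$$
\lambda_c^{\rm all}\ge\lambda_2\qquad\text{when all $N_k$ are even.} \tag{6}
$$

For $\beta=10$, we have $D=D_{11}$, where $D_1=\tau=\tanh y$ and $nD_n=\tau+(n-1)(1-\tau^2)D_{n-2}$. Taking $\tau=0.4$ gives $D_{11}>0.2343$. For $\omega=1$ this yields $\lambda_2>2.108$, while $\lambda_0\approx1.964$.

#### 3. Locking of all solutions

We now take $\lambda>a$. Let $I_+$ and $I_-$ be the integrals over one period of the positive and negative parts of $f$. Then

$$
I_+-I_-=2\pi a,\qquad I_++I_-=4\left[\sqrt{\lambda^2-a^2}+a\theta_s\right].
$$

By Eq. (2), $\lambda-\lambda_*$ has the same sign as

$$
2\sqrt{\beta+1}\int_0^{2\pi}|f|\,d\theta-2\pi a(\beta+2). \tag{7}
$$

**Lemma.** *If $\lambda>\lambda_*$, there are a $2\pi$-periodic $C^1$ function $S$ and a constant $c>0$ such that, for all real $\theta$ and $v$,*

$$
f(\theta)v-\frac{v^2}{\beta}+S'(\theta)\,[v+f(\theta)]\le-c\,[v^2+f(\theta)^2]. \tag{8}
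$$

*Proof.* Where $S'=-\sigma f$, the left side is the quadratic form $-v^2/\beta+(1-\sigma)fv-\sigma f^2$. It is negative definite when $\beta(1-\sigma)^2<4\sigma$, that is, when

$$
\sigma_-<\sigma<\sigma_+,\qquad \sigma_\pm=\frac{\beta+2\pm2\sqrt{\beta+1}}{\beta}.
$$

Positivity of (7) is equivalent to $\sigma_-I_+<\sigma_+I_-$. Choose $\sigma_2$ slightly below $\sigma_+$ and set $\sigma_1=\sigma_2I_-/I_+$. Both numbers then lie in $(\sigma_-,\sigma_+)$. Define $S'=-\sigma_1f$ where $f\ge0$ and $S'=-\sigma_2f$ where $f<0$. This function is continuous and has mean zero, so $S$ is periodic and $C^1$. $\square$

Consider the bounded function

$$
L=U(h)+\sum_k\langle S(\theta)\rangle_k .
$$

Equation (3) gives $\dot U=\sum_k(\langle f\rangle_k\dot h_k-\dot h_k^2/\beta)$. Applying Eq. (8) to each leaf with $v=\dot h_k$, we obtain

$$
\dot L\le-c\sum_k\left(\dot h_k^2+\langle f^2\rangle_k\right). \tag{9}
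$$

Thus each $f(\theta_j^k(t))$ is square integrable in time. Its derivative is bounded, so it tends to zero. The zeros of $f$ are isolated, so each lifted phase $\theta_j^k$ converges.

The hub phases lie on a torus, and the trajectory therefore stays in a compact subset of the domain of $E$. By Łojasiewicz's theorem [13], a precompact trajectory of an analytic gradient flow converges to a single equilibrium. *Every solution locks when $\lambda>\lambda_*$.*

## III. N-COUPLED STAR NETWORK

Let the hubs of $N$ stars form a connected simple graph $G$ with adjacency matrix $A$. The dynamics is Eq. (3) with

$$
U=-\varepsilon\sum_{i<k}A_{ik}\cos(h_i-h_k). \tag{10}
$$

The ring of Ref. [10] is the case of a cycle, with $\varepsilon$ replaced by $\varepsilon/2$. Our main result is the following.

**Theorem.** *Let $\omega>0$, $\beta>1$ and $\varepsilon>0$.*

*(a) If $\lambda>\lambda_*$, every solution locks, for every $G$ and all leaf numbers $N_k\ge1$.*

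*(b) If $a<\lambda<\lambda_*$, there is a connected simple graph $G$ such that, for all leaf numbers, Eq. (3) has an unlocked orbit that is periodic and exponentially stable modulo rotation.*

*Consequently, for each fixed $\varepsilon$,*

$$
\sup_G\lambda_c^f=\sup_G\lambda_c^{\rm all}=\lambda_* .
$$

### A. Upper bound

The derivation of Eq. (9), and the convergence argument after it, used only that $U$ is an analytic function on the torus of hub phases. This proves part (a). Each star may have its own function $S$, so unequal intra-star couplings are also allowed, provided that all exceed $\lambda_*$.

We can also identify the typical limit. An equilibrium at which the Hessian of $E$ has a negative direction is linearly unstable. By the center-stable manifold theorem [14], the orbits that remain near it lie on a submanifold of positive codimension. Countably many such neighborhoods cover these equilibria, so together they attract a set of measure zero.

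For $\lambda>\lambda_*$, almost every solution therefore ends with all $\theta_j^k=\theta_s$, at a critical point of $U$ with positive semidefinite Hessian. On a tree, and in particular for two stars, the only such state is the synchronous one. On rings with $N\ge5$, stable twisted states [15] are also possible limits.

The rest of Sec. II B carries over as well. The backward point is $a$, Eq. (6) holds, and the stationary asynchronous branch exists exactly for $\lambda\le\lambda_0$. A state on that branch is unstable unless the Hessian of $U$ vanishes there.

### B. Optimality of the bound

Fix $a<\lambda<\lambda_*$ and $\varepsilon>0$. We first construct a stable unlocked orbit for one star whose hub moves in a suitable periodic potential. We then produce that potential with other stars.

As an intermediate object we use *weighted networks*. Their units are stars with one leaf, with masses $m_n>0$ and symmetric link weights $w_{nn'}\ge0$:

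$$
\dot\theta_n=\dot h_n+f(\theta_n),\qquad
\frac{m_n}{\beta}\dot h_n=m_nf(\theta_n)+\sum_{n'}w_{nn'}\sin(h_{n'}-h_n). \tag{11}
$$

The common rotation of the hubs is factored out whenever it is a symmetry. We call a periodic orbit a *slipping cycle* if:

- it is exponentially stable, meaning that its nontrivial Floquet multipliers lie inside the unit circle;
- $\oint\cos\theta_n\,dt>0$ for every unit;
- some $\theta_n$ has nonzero winding number.

A slipping cycle persists under $C^1$-small changes of the vector field. We also use the following singular perturbation theorem [16]. Consider a smooth system $\dot X=F(X,Y,\mu)$, $\mu\dot Y=\Phi(X,Y,\mu)$, with $X$ on a torus. Suppose that $\Phi(X,Y_0(X),0)=0$ for a smooth $Y_0$, and that all eigenvalues of $\partial_Y\Phi$ there have negative real part. Then an exponentially stable periodic orbit of $\dot X=F(X,Y_0(X),0)$ continues to a nearby exponentially stable periodic orbit of the full system for small $\mu>0$.

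#### 1. One star in a periodic potential

We claim that, for some smooth $2\pi$-periodic $W$, the system

$$
\dot\theta=\dot h+f(\theta),\qquad \frac1\beta\dot h=f(\theta)-W'(h) \tag{12}
$$

has a slipping cycle. We prescribe the speed $\dot\theta=s(\theta)$ and recover $W$ from it. Integrals without limits are over one period in $\theta$.

Suppose that $s$ is smooth and periodic, that $s>\max(f,0)$, and that

$$
\int\frac fs\,d\theta=0,\qquad
J[s]:=\int\left[s+(\beta+1)\frac{f^2}{s}\right]d\theta=2\pi a(\beta+2). \tag{13}
$$

Then $H(\theta)=\int_0^\theta(1-f/s)$ defines a diffeomorphism of the circle. Define $W'$ by

$$
W'(H(\theta))=f-\frac{s-f}{\beta}.
$$

Its integral over one period in $h$ is $\{2\pi a(\beta+2)-J[s]\}/\beta=0$, so $W$ is periodic. The curve $h=H(\theta)$ is a periodic orbit of Eq. (12), with $\dot\theta=s$ and $\dot h=s-f>0$.

To find $s$, take $\delta>0$ and put

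$$
r_\delta=\frac{1}{\sqrt{(\beta+1)(f^2+\delta^2)}} .
$$

The product $fr_\delta$ is an odd increasing function of $f$, and $f(\theta)+f(\theta+\pi)=2a>0$. Hence $0<\int fr_\delta\le2\pi/\sqrt{\beta+1}$. Choose a smooth $\chi\ge0$, supported in $\{\cos\theta>0,\ -\delta<f<0\}$, with $\int|f|\chi=\int fr_\delta$. Then $r=r_\delta+\chi$ satisfies $\int fr=0$, and

$$
J[1/r]\le J[1/r_\delta]+(\beta+1)\delta\int|f|\chi
\le2\sqrt{\beta+1}\int|f|+6\pi\delta\sqrt{\beta+1}.
$$

Since (7) is negative, the right side is below $2\pi a(\beta+2)$ for small $\delta$. Also $J[k/r]\to\infty$ as $k\to\infty$. For some $k>1$, therefore, $s=k/r$ satisfies Eq. (13). The inequality $s>\max(f,0)$ holds because $\chi=0$ wherever $f\ge0$.

It remains to check stability. Both $f$ and $r_\delta$ are invariant under $\theta\mapsto\pi-\theta$, so

$$
\oint\cos\theta\,dt=\frac1k\int\chi\cos\theta\,d\theta>0 .
$$

The logarithm of the nontrivial multiplier is the time integral of the divergence $(\beta+1)f'-\beta W''$. Along the orbit, $v=\dot h$ satisfies $\dot v=\beta f's-\beta W''v$. We eliminate $W''$ and use $\oint(\dot v/v)\,dt=0$. The integral becomes

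$$
-\lambda\int B(s,f)\cos\theta\,d\theta,\qquad B(s,f)=\frac{\beta+1}{s}-\frac{\beta}{s-f}. \tag{14}
$$

Pair each $\theta\in(-\pi/2,\pi/2)$ with $\pi-\theta$. The two contributions cancel unless $\chi(\theta)>0$. In that case $f<0$ and $s(\theta)<s(\pi-\theta)$. For $f<0$, the function $B$ is strictly decreasing in $s$. Hence (14) is negative, which proves the claim.

#### 2. Approximation of the potential

Choose $b\in(0,1)$ so small that $\theta_s+3\arcsin b<\pi/2$, and write

$$
1+be^{ix}=P(x)e^{i\Gamma(x)},\qquad P>0,\qquad |\Gamma|\le\Gamma_0:=\arcsin b .
$$

Expanding $P=(1+be^{ix})^{1/2}(1+be^{-ix})^{1/2}$ gives the Fourier coefficients

$$
\hat P(\pm n)=b^n\sum_{j\ge0}\binom{1/2}{j+n}\binom{1/2}{j}b^{2j},\qquad n\ge0 .
$$

The numbers $|\binom{1/2}{j}|$ decrease with $j$, and $\sum_{j\ge1}|\binom{1/2}{j}|b^{2j}=1-\sqrt{1-b^2}<1$. The term $j=0$ thus outweighs all the others together, and no coefficient vanishes.

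Every real trigonometric polynomial is therefore of the form $-\int w(\alpha)P(h-\alpha)\,d\alpha$, where $w$ is a real trigonometric polynomial. Adding a constant to $w$ makes it positive and changes the result only by a constant. We approximate $W$ by a trigonometric polynomial in $C^2$, and then approximate the integral by a Riemann sum in $C^2$. The slipping cycle persists, so we may assume that

$$
W(h)=-\sum_{l=1}^qw_lP(h-\alpha_l),\qquad w_l>0,\quad \alpha_l=\frac{2\pi l}{q},\quad q\ge5 . \tag{15}
$$

#### 3. Realization by a weighted network

Take one *active* unit of mass $1$, with variables $(\theta,h)$. Add $q$ *auxiliary* units of mass $m$, with variables $(\theta_l,g_l)$, and $q$ *anchor* units of mass $1/\eta$. Link auxiliary unit $l$ to anchor $l$ with weight $w_l$, and to the active unit with weight $bw_l$. Link the anchors in a ring with weights $1/\eta$.

First freeze the hub of anchor $l$ at $\alpha_l$. In terms of the leaf phase $p_l=g_l-\theta_l$, the auxiliary units obey

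$$
\dot p_l=-f(g_l-p_l),\qquad
\frac m\beta\dot g_l=w_lP(x_l)\sin\big(\alpha_l+\Gamma(x_l)-g_l\big)+mf(g_l-p_l),
$$

where $x_l=h-\alpha_l$. For small $m$ the $g_l$ are fast variables, with the attracting root $g_l=\alpha_l+\Gamma(x_l)$. At this root the torque on the active hub is

$$
\sum_lbw_l\sin\big(\Gamma(x_l)-x_l\big)=\sum_lw_lP'(x_l)=-W'(h).
$$

The reduced system thus consists of Eq. (12) and the driven equations

$$
\dot y_l=f\big(y_l+\Gamma(x_l)\big),\qquad y_l=\alpha_l-p_l .
$$

On the interval $|y_l-\theta_s|\le2\Gamma_0$, the angle $\theta_l=y_l+\Gamma(x_l)$ stays in $(-\pi/2,\pi/2)$. The flow points inward at both ends of the interval, and $f'(\theta_l)<0$ throughout. Along the cycle of Eq. (12), the period map of each driven equation is therefore a contraction of this interval. Its fixed point gives an exponentially stable periodic solution with $\cos\theta_l>0$. The reduced system has a slipping cycle, and by Ref. [16] so does the system with frozen anchors for small $m$. Fix such an $m$.

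Now release the anchors and divide their hub equations by their mass. The auxiliary units then act on them only through terms proportional to $\eta$. At $\eta=0$ the anchors form an autonomous ring of stars. It has the twisted equilibrium with hub phases $\alpha_l$ and all leaf angles $\theta_s$. Since $\cos(2\pi/q)>0$, this is a nondegenerate minimum of (4) modulo rotation, and so it is exponentially stable.

Measure all hub phases relative to one anchor. At $\eta=0$ the variational equation is block triangular, with one block for the anchors and one for the system with frozen anchors. The whole system therefore has a slipping cycle, which persists for small $\eta>0$. We have obtained a connected weighted network (11) with a slipping cycle.

#### 4. Integer degrees

We next arrange that all masses are rational and that all ratios $w_{nn'}/(\varepsilon m_n)$ are integers. By persistence, we may assume that the $m_n$ and the nonzero $w_{nn'}/\varepsilon$ are rational.

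Choose a large integer $d$. Split each unit $n$ into one part of mass $w_{nn'}/(\varepsilon d)$ for each neighbor $n'$, together with a remainder of positive mass. Attach each old link, with its old weight, to its two corresponding parts. Link any two parts $i,i'$ of the same unit with weight $Km_im_{i'}$.

For large $K$, the differences between hub phases within a unit are fast variables. Their zero value is attracting, with rate $\beta Km_n$. The slow variables are the mass-weighted mean hub phases $\bar h_n$ and the leaf phases $p_i$. The reduced equations are

$$
\dot p_i=-f(\bar h_n-p_i),\qquad
\frac{m_n}{\beta}\dot{\bar h}_n=\sum_{i\in n}m_if(\bar h_n-p_i)+\sum_{n'}w_{nn'}\sin(\bar h_{n'}-\bar h_n).
$$

They contain the old cycle, with equal $p_i$ within each unit. In the variational equation, the mass-weighted means obey the old equations. The differences between the $p_i$ contribute the multipliers $\exp(-\lambda\oint\cos\theta_n\,dt)<1$. By Ref. [16], the split network has a slipping cycle for all large $K$.

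In the split network, the nonzero ratios $d_{ii'}=w_{ii'}/(\varepsilon m_i)$ equal $d$ or $Km_{i'}/\varepsilon$. They are all integers if $K/\varepsilon$ is a large multiple of the common denominator of the masses. Fix such a $K$.

#### 5. Passage to a simple graph

Finally we replace units by cliques, a device also used for identical oscillators [17]. Take a large $M$ such that all $Mm_i$ are integers, and replace unit $i$ by a complete graph $V_i$ on $Mm_i$ hubs.

Join $V_i$ to $V_{i'}$ by a bipartite graph with degree $d_{ii'}$ on the first side and $d_{i'i}$ on the second. Such a graph exists because $m_id_{ii'}=m_{i'}d_{i'i}$ and $M$ is large: assign the edges of successive vertices of $V_i$ to the vertices of $V_{i'}$ in cyclic order. The resulting graph $G$ is simple and connected. Attach any positive number of leaves to each hub.

If all stars in $V_i$ have the variables of unit $i$, then Eqs. (3) and (10) reduce to Eq. (11). The cycle therefore lifts to $G$. Let $\zeta_k$ and $\xi_j^k$ be perturbations of $h_k$ and $h_k-\theta_j^k$, and put $C_k(t)=\lambda\cos\theta_i(t)$ for $k\in V_i$. The variational equations are

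$$
\dot\xi_j^k=C_k(\zeta_k-\xi_j^k),\qquad
\frac1\beta\dot\zeta_k=C_k(\langle\xi\rangle_k-\zeta_k)+\varepsilon\sum_lA_{lk}\cos(h_l-h_k)(\zeta_l-\zeta_k).
$$

The time averages $\bar C_k$ are positive. Because the bipartite graphs have constant degree on each side, the perturbations split into three invariant subspaces.

(i) Perturbations that are constant on each $V_i$ obey the variational equation of the weighted network, whose cycle is stable.

(ii) Perturbations with $\zeta=0$ and $\langle\xi\rangle_k=0$ obey $\dot\xi_j^k=-C_k\xi_j^k$, and they decay exponentially.

(iii) In the remaining subspace, $\xi_j^k=\xi_k$, and both $\xi_k$ and $\zeta_k$ sum to zero over each $V_i$. The clique contributes $-\varepsilon Mm_i\zeta_k$ to the second equation. All other terms have operator norm bounded independently of $M$, since the degrees $d_{ii'}$ are fixed. Define

$$
Q=\sum_k\left(R_k\xi_k^2+\zeta_k^2\right),\qquad R_k(t)=\exp\left[2\int_0^t(C_k-\bar C_k)\,dt'\right].
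$$

The $R_k$ are positive periodic functions, independent of $M$. Since

$$
\frac{d}{dt}(R_k\xi_k^2)=-2\bar C_kR_k\xi_k^2+2R_kC_k\xi_k\zeta_k ,
$$

there are positive constants $c_1,c_2,c_3$, independent of $M$, such that

$$
\dot Q\le-c_1\|\xi\|^2+c_2\|\xi\|\|\zeta\|-(c_3M-c_2)\|\zeta\|^2 .
$$

For large $M$ the right side is negative definite, so these perturbations also decay exponentially.

The lifted orbit is therefore exponentially stable modulo rotation. Its basin is open, and no solution in that basin locks. This proves part (b). $\square$

## IV. DISCUSSION

We have shown that the largest forward transition point among networks of hub-coupled stars is $\lambda_*$, given by Eq. (2), at every fixed inter-star coupling. The backward point is always $a$, so the supremum of the width $\lambda_c^f-\lambda_c^b$ is exactly $\lambda_*-a$. The widening of the hysteresis loop with $\varepsilon$ reported in Ref. [10] cannot go beyond this value. For large $\beta$, $\lambda_*\sim(\pi/4)\,\omega\sqrt\beta$.

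For $\omega=1$ and $\beta=10$, the parameters of Ref. [10], the comparison is as follows.

| Question | Ref. [10] | Present work |
|---|---|---|
| Range of the stationary asynchronous branch | $\lambda\le1.96+2.18\varepsilon$ is necessary | exactly $\lambda\le9/\sqrt{21}\approx1.964$ |
| Bound on the forward point | $1.96+2.18\varepsilon$, for the reduced model on two stars and rings | $\lambda_*\approx2.169$, for the full model on all graphs, and optimal |
| Threshold for locking of every solution | not treated | between $2.108$ and $2.169$ on each network with even $N_k$ |

The constant $\lambda_*$ is below Eq. (1) for all $\varepsilon\ge0.1$. At $\varepsilon=2.4$, a value used in Ref. [10], the bound falls from $7.2$ to $2.169$. For $\varepsilon<0.06$, Eq. (1) lies below $\lambda_2$, so it is not a valid bound for all solutions of the finite system. The last row shows that $\lambda_*$ is within 3% of $\lambda_c^{\rm all}$ even for two stars or a ring.

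The graphs that approach $\lambda_*$ are large and specially built, and only a small fraction of their stars slip. We do not claim that a slow sweep from $\lambda=0$ reaches the constructed orbit, or that the two-cluster solutions of Sec. II are attracting. The exact value of $\lambda_c^f$ for a prescribed graph, and the behavior at $\lambda=\lambda_*$ itself, remain open. It would also be interesting to know how much smaller the optimal constant is when the hub degrees are bounded.
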